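\documentclass[conference,letterpaper]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,bm}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{cor}{Corollary}
\newtheorem{defn}{Definition}
\newtheorem{rem}{Remark}
\newtheorem{exam}{Example}
\onecolumn

\begin{document}

\title{An Elias-Type Bound for Deletion Codes\\ below the Sphere-Packing Rate}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In this paper, we prove that $q$-ary codes correcting a fraction $\delta$ of deletions have rate strictly less than $1-H_q(\delta)$, for every $q\geq2$ and every $0<\delta<1-1/q$. No sphere-packing argument with deletion balls, and no bound taken from the Hamming metric, can go below this rate. It is also a rate that list decoding approaches, so list decoding is strictly stronger than unique decoding at every such $\delta$. Our bound is explicit. For binary codes it is about $0.197$ at $\delta=0.2$ and $0.042$ at $\delta=0.3$, where Yasunaga's bound is $0.348$ and $0.170$. We also show that list decoding at rate $1-H_q(\delta)-\epsilon$ requires lists of size $\Omega(\log(1/\epsilon))$.
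\end{abstract}

\section{Introduction}

Deletions occur in DNA storage, in file synchronization and in channels with timing errors. A basic question, going back to Levenshtein \cite{Lev66}, is to find the largest asymptotic rate $R_q(\delta)$ of $q$-ary codes of length $n$ that correct $\delta n$ deletions. The known upper and lower bounds are far apart.

Sphere-packing upper bounds were given by Levenshtein \cite{Lev02} and by Kulkarni and Kiyavash \cite{KK13}. For a fixed number of deletions, Levenshtein's bound was improved in \cite{CK14}. Hayashi and Yasunaga \cite{HY20} proved a Johnson-type bound, which is useful only when insertions occur. Yasunaga \cite{Yas24} applied it to codewords with a common supersequence and obtained
\begin{align}\label{eq-yas}
R_q(\delta)\leq\frac{1-H_q(\delta)}{1-\delta},
\end{align}
where $H_q$ is the $q$-ary entropy function. For $q\geq5$, this is in some range weaker than the MRRW bound \cite{MRRW} for the Hamming metric, and he asked for a bound that is superior to the latter for large alphabets. Yang \cite{Yang26} refined this approach by using constant-weight codes. Con, Doron and Ribeiro \cite{CDR26} gave upper bounds for binary list decoding, which apply to $R_2(\delta)$ as well. One is the capacity of the random deletion channel, and another has the form $1-H_2(\delta)+o(\delta)$ as $\delta\to0$.

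More is known about the point where the rate vanishes. It was shown in \cite{BGH17} that $R_q(\delta)>0$ for $\delta<1-2/(q+\sqrt q)$, and in \cite{GHL21} that the rate vanishes slightly before $1-1/q$. Recently, Hamai \cite{Ham26} proved that the binary threshold is exactly $\sqrt2-1$.

Away from this point, the value $1-H_q(\delta)$ is a barrier for three methods. It is the Gilbert--Varshamov rate in the Hamming metric, so no Hamming-metric bound can be smaller. It is the rate of a fractional packing of deletion balls, so no weighted sphere-packing bound for these balls can be smaller. It is approached by random codes under list decoding \cite{HSS18}, so no bound that is valid for all list sizes can be smaller. To our knowledge, it was not known whether $R_q(\delta)<1-H_q(\delta)$, except near or beyond the point where the rate is known to vanish.

In this paper, we answer this question for all $q$ and $\delta$. Our contributions are as follows.
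\begin{itemize}
\item[1)] We give an explicit function $E_{q,1}$ such that $R_q(\delta)\leq E_{q,1}(\delta)<1-H_q(\delta)$ for all $0<\delta<1-1/q$. In particular, this bound is strictly better than both \eqref{eq-yas} and the MRRW bound, for every alphabet.
\item[2)] We extend the bound to every fixed list size. It follows that list decoding at rate $1-H_q(\delta)-\epsilon$ needs lists of size $\Omega(\log(1/\epsilon))$.
\item[3)] We combine the bound with Hamai's theorem to obtain a binary bound that vanishes at $\sqrt2-1$.
\end{itemize}
Table \ref{tab} shows some binary values. We do not determine $R_q(\delta)$ itself.

\begin{table}[h]
\centering
\caption{Binary rates, evaluated numerically to three decimals}\label{tab}
\begin{tabular}{l|cccc}
$\delta$ & $0.1$ & $0.2$ & $0.3$ & $0.4$\\\hline
Bound \eqref{eq-yas} & $0.590$ & $0.348$ & $0.170$ & $0.048$\\
The barrier $1-H_2(\delta)$ & $0.531$ & $0.278$ & $0.119$ & $0.029$\\
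Our bound $E_{2,1}(\delta)$ & $0.497$ & $0.197$ & $0.042$ & $0.003$
\end{tabular}
\end{table}

Like \cite{Yas24}, our proof follows the plan of Elias and Bassalygo \cite{Bas65}, but it uses a common subsequence of many codewords. Two difficulties arise. The number of subsequences varies greatly from word to word, and the symbols that different codewords add to a common subsequence need not match each other. We handle both with a random deletion process whose parameter is tuned to the codeword. The probability of an output depends only on its length and its number of runs, and the deleted symbols are spread out enough that a positive fraction of them must match.

Section II fixes the notation and recalls some known results. The deletion process is described in Section III. We prove the upper bound in Section IV and derive its consequences in Section V. Section VI lists some remaining problems.

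\section{Preliminaries}

Let $q\geq2$ be fixed, $\mathbb Z_q=\{0,1,\ldots,q-1\}$ and $\kappa=1-1/q$. All logarithms have base $q$, and $0^0=1$. Denote
$$H_q(\tau)=\tau\log(q-1)-\tau\log\tau-(1-\tau)\log(1-\tau)$$
and $\bar H_q(\tau)=H_q(\min\{\tau,\kappa\})$. The length of a word $\bm y$ is $|\bm y|$. An index $j<|\bm y|$ is a \emph{boundary} of $\bm y$ if $y_j\neq y_{j+1}$, and $b(\bm y)$ is the number of boundaries.

A code $\mathcal C\subseteq\mathbb Z_q^n$ is \emph{$(t,L)$-list-decodable} if no $L+1$ distinct codewords have a common subsequence of length $n-t$. For $L=1$, it is a \emph{$t$-deletion correcting code}. Let $A_{q,L}(n,t)$ be the largest size of a $(t,L)$-list-decodable code, and let
$$R_{q,L}(\delta)=\limsup_{n\to\infty}\frac1n\log A_{q,L}(n,\lfloor\delta n\rfloor),\qquad R_q(\delta)=R_{q,1}(\delta).$$
Note that an integer is at least $n-\lfloor\delta n\rfloor$ if and only if it is at least $(1-\delta)n$.

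\subsection{Some Known Results}

The following results are needed only in Section V.

\begin{lem}[\cite{CS75}]\label{lem-super}
Every $\bm y\in\mathbb Z_q^{n-t}$ is a subsequence of exactly $\sum_{i=0}^t\binom ni(q-1)^i$ words of length $n$.
\end{lem}

\begin{lem}[\cite{Ham26}]\label{lem-hamai}
A binary code of length $n$ that corrects $\lfloor(\sqrt2-1)n\rfloor$ deletions has $2^{o(n)}$ codewords.
\end{lem}

\begin{lem}[\cite{ES35}]\label{lem-ramsey}
A graph with no clique of size $K+1$ and no independent set of size $M$ has fewer than $\binom{K+M-1}{M-1}$ vertices.
\end{lem}

\subsection{The Bounding Function}

Let $\Omega=\{(z,\tau):0\leq\tau\leq z<1\}$ and $\lambda(z)=q-(q-1)z$. For $(z,\tau)\in\Omega$, let
\begin{align}\label{eq-P}
P(z,\tau)=\frac{2}{1+\tau+\sqrt{(1+\tau)^2+4\tau(z-\tau)/(1-z)}}
\end{align}
and
$$\Gamma_1(z,\tau)=\frac{\tau^2P(z,\tau)}{q-1},\qquad
\Gamma_L(z,\tau)=\frac{((1-z)\tau)^{L+1}}{(q-1)^L}\quad\text{for }L\geq2.$$
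For $0<z\leq1$ and $0\leq\tau\leq1$, let
$$F(z,\tau)=\tau\log z+(1-\tau)\log\lambda(z).$$

\begin{defn}\label{def-E}
For $0<\delta<1$ and $L\geq1$, let
$$E_{q,L}(\delta)=\sup\big(\{0\}\cup\{F(z,\tau):(z,\tau)\in\Omega,\ \tau-\Gamma_L(z,\tau)\geq\delta\}\big).$$
\end{defn}

\begin{lem}\label{lem-E}
The function $E_{q,L}$ has the following properties.
\begin{itemize}
\item[1)] It is nonincreasing and left-continuous.
\item[2)] For each $0<\delta<\kappa$, there is a constant $c=c(q,\delta)\in(0,1)$ such that $E_{q,L}(\delta)\leq1-H_q(\delta)-c^L$ for all $L\geq1$.
\end{itemize}
\end{lem}
\begin{proof}
1) Monotonicity is clear. If left-continuity fails at $\delta$, there are $\eta>0$, a sequence $\delta_k\uparrow\delta$ and points $(z_k,\tau_k)\in\Omega$ with $\tau_k-\Gamma_L(z_k,\tau_k)\geq\delta_k$ and $F(z_k,\tau_k)\geq E_{q,L}(\delta)+\eta$. We have $z_k\geq\tau_k\geq\delta_k$. Also $\eta\leq F(z_k,\tau_k)\leq\log\lambda(z_k)$, so $z_k$ is bounded away from $1$. Hence the points have a limit point $(z,\tau)\in\Omega$ with $z>0$. It satisfies the constraint for $\delta$ and has $F(z,\tau)\geq E_{q,L}(\delta)+\eta$, a contradiction.

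2) The function $F$ is nonincreasing in $\tau$, $F(1,\tau)=0$, and $\partial F/\partial z$ has the sign of $\tau-\kappa z$. For $0<\tau\leq\kappa$, we have $F(\tau/\kappa,\tau)=1-H_q(\tau)$. Therefore $F(z,\tau)\leq1-\bar H_q(\tau)$.

The square root in \eqref{eq-P} is at most $1+\tau+2(z-\tau)/(1-z)$, so $P(z,\tau)\geq(1-z)/(1-\tau z)\geq1-z$. Thus $\Gamma_L(z,\tau)\geq((1-z)\tau)^{L+1}/(q-1)^L$ for all $L\geq1$.

Fix $z_0\in(\delta/\kappa,1)$ and put $\Delta=((1-z_0)\delta)^{L+1}/(q-1)^L$. Let $(z,\tau)$ satisfy the constraint in Definition \ref{def-E}, so that $\tau\geq\delta$. If $z>z_0$, then
$$F(z,\tau)\leq F(z,\delta)\leq F(z_0,\delta)<1-H_q(\delta),$$
and the last gap does not depend on $L$. If $z\leq z_0$, then $\tau\geq\delta+\Delta$. Since $\bar H_q$ is concave and $\bar H_q(\delta+1)=1$, we get
$$F(z,\tau)\leq1-\bar H_q(\delta+\Delta)\leq(1-\Delta)(1-H_q(\delta)).$$
The right side is nonnegative, and the claim follows for a small enough $c$.
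\end{proof}

\section{A Random Deletion Process}

In this section, we define a random subsequence of an arbitrary word and study three statistics of it.

\textbf{Construction 1}: Let $\bm x\in\mathbb Z_q^n$ and $0\leq z<1$. Let $\xi_2,\ldots,\xi_n$ be independent bits with $\Pr(\xi_i=1)=z$. Keep $x_1$, and for $i=2,\ldots,n$ proceed as follows.
\begin{itemize}
\item[i)] If $x_i$ equals the most recently kept symbol, keep $x_i$.
\item[ii)] Otherwise, delete $x_i$ if $\xi_i=1$ and keep it if $\xi_i=0$.
\end{itemize}
The kept symbols form the \emph{output} $\bm y=y_1\cdots y_m$. We can write
$$\bm x=y_1\,\bm g_1\,y_2\,\bm g_2\cdots y_m\,\bm g_m,$$
where the \emph{gap} $\bm g_j$ is the possibly empty word deleted after $y_j$. By rule i), the symbol $y_j$ does not occur in $\bm g_j$. Denote $T=n-m$, $B=b(\bm y)$ and $\tau_{\bm x}(z)=\mathbb E[T]/n$.

\begin{exam}
Let $\bm x=0110010$ and $(\xi_2,\ldots,\xi_7)=(1,0,1,1,1,1)$. The symbol $x_6$ is kept by rule i). The output is $\bm y=011$, with gaps $\bm g_1=1$, $\bm g_2=00$ and $\bm g_3=0$. Here $T=4$ and $B=1$, and this output has probability $z^4(1-z)$.
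\end{exam}

\begin{lem}\label{lem-weight}
For $1\leq|\bm y|\leq n$, let $w(\bm y)=z^{n-|\bm y|}(1-z)^{b(\bm y)}$.
\begin{itemize}
\item[1)] If $\bm y$ is a possible output for $\bm x$, then the gaps are determined by $\bm x$ and $\bm y$, and $\bm y$ has probability $w(\bm y)$.
\item[2)] $\sum_{\bm y\in\mathbb Z_q^m}w(\bm y)=qz^{n-m}\lambda(z)^{m-1}$.
\end{itemize}
\end{lem}
\begin{proof}
Since $y_j$ does not occur in $\bm g_j$, the kept copy of $y_m$ is the last occurrence of that symbol in $\bm x$. Likewise, for $j<m$, the kept copy of $y_j$ is its last occurrence before the kept copy of $y_{j+1}$. So the kept positions are determined. Rule ii) deletes $n-m$ symbols and keeps one symbol for each boundary of $\bm y$, which gives 1). For 2), the first symbol has $q$ choices, and each later symbol contributes the factor $1+(q-1)(1-z)=\lambda(z)$.
\end{proof}

\begin{rem}
The kept positions form the classical greedy embedding, read from the right, which also underlies Lemma \ref{lem-super}. For a fixed length, $w$ is proportional to the law of a symmetric Markov chain. Such chains were used as random codes for the deletion channel in \cite{DG06}, and for list decoding from insertions in \cite{CDR26}. Here they are used in a converse.
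\end{rem}

The third statistic counts deleted symbols with weights that decay along each gap. For $0\leq\theta<1$, let
\begin{align}\label{eq-S}
\alpha=1+\frac{z(1-\theta)}{1-z},\qquad
S=\sum_{j=1}^m\sum_{k=1}^{|\bm g_j|}c_j\theta^{k-1},
\end{align}
where $c_j=\alpha$ if $j$ is a boundary of $\bm y$ and $c_j=1$ otherwise. The weights $c_j\theta^{k-1}$ depend on $\bm y$ but not on $\bm x$. The value of $\alpha$ is chosen so that $S$ is close to $T$ for every $\bm x$.

\begin{lem}\label{lem-conc}
For every $\bm x\in\mathbb Z_q^n$, the following hold.
\begin{itemize}
\item[1)] $0\leq\tau_{\bm x}(z)\leq z$ and $|\tau_{\bm x}(z)-\tau_{\bm x}(z')|\leq n|z-z'|$ for all $z,z'\in[0,1)$.
\item[2)] For $0<z<1$ and $0\leq\theta<1$,
$$\mathrm{Var}(T)\leq\frac{3n}{1-z},\qquad
\mathbb E\Big[\Big(B-\frac{1-z}{z}T\Big)^2\Big]\leq\frac n{z^2},\qquad
\mathbb E\big[(S-T)^2\big]\leq\frac n{(1-z)^2}.$$
\end{itemize}
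\end{lem}
\begin{proof}
See Appendix A.
\end{proof}

We now choose $\theta$.

\begin{lem}\label{lem-theta}
For each $(z,\tau)\in\Omega$ with $z>0$, there is a $\theta\in[0,1)$ such that
$$\frac{1-\theta^2}{D}=P(z,\tau),\quad\text{where }D=1-\tau+\frac{\tau(1-z)}{z}(\alpha^2-1).$$
\end{lem}
\begin{proof}
Write $P=P(z,\tau)$ and $v=\tau z/(1-z)$. By \eqref{eq-P},
$$\frac{\tau(z-\tau)}{1-z}P^2+(1+\tau)P-1=0.$$
Since $(1-\tau)v-\tau^2=\tau(z-\tau)/(1-z)$, this is equivalent to $(1-P\tau)^2=P(1-\tau)(1+Pv)$. Let $u=(1-P\tau)/(1+Pv)$ and $\theta=1-u$. As $0<P\leq1$, we have $0<u\leq1$. Then $1-\theta^2=2u-u^2$ and $D=1-\tau+2\tau u+vu^2$, so
$$PD-(1-\theta^2)=(1+Pv)u^2-2(1-P\tau)u+P(1-\tau)=P(1-\tau)-\frac{(1-P\tau)^2}{1+Pv}=0.\qedhere$$
\end{proof}

\begin{defn}\label{def-typ}
Fix $L\geq1$ and $(z,\tau)\in\Omega$ with $z>0$. Take $\theta$ from Lemma \ref{lem-theta} if $L=1$, and take $\theta=0$ if $L\geq2$. A word $\bm y$ is \emph{typical for} $\bm x\in\mathbb Z_q^n$ if it is a possible output of Construction 1 for $\bm x$ and each of
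$$|T-\tau n|,\qquad\Big|B-\frac{1-z}{z}T\Big|,\qquad|S-T|$$
is at most $n^{2/3}$.
\end{defn}

By Lemma \ref{lem-weight}, the values $T$, $B$ and $S$ are determined by $\bm x$ and $\bm y$, so this notion is well defined.

\section{An Upper Bound on the Rate of Deletion Codes}

In this section, we first show that every family of words has a large subfamily in which long common subsequences are unavoidable. The rate bound then follows.

\begin{thm}\label{thm-family}
Let $0<\delta<1$, $L\geq1$ and $\eta>0$. There is an integer $M$ such that the following holds for all sufficiently large $n$. For every finite family $(\bm x^{(i)})_{i\in I}$ of words in $\mathbb Z_q^n$, with repetitions allowed, there is a set $J\subseteq I$ such that
\begin{itemize}
\item[1)] $|J|\geq|I|\,q^{-n(E_{q,L}(\delta)+\eta)}$;
\item[2)] among any $M$ indices in $J$, there are $L+1$ whose words have a common subsequence of length at least $(1-\delta)n$.
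\end{itemize}
\end{thm}

The proof rests on the following Johnson-type lemma.

\begin{lem}\label{lem-johnson}
Let $\epsilon>0$, $\epsilon\leq z\leq1-\epsilon$, $0\leq\tau\leq z$ and $M\geq L+1$. Suppose that $\bm y$ is typical for each of $\bm x^{(1)},\ldots,\bm x^{(M)}\in\mathbb Z_q^n$. Then there are $L+1$ distinct indices whose words have a common subsequence of length at least
$$n\Big(1-\tau+\Gamma_L(z,\tau)-\frac{L^2}{M}\Big)-O(n^{2/3}),$$
where the implied constant depends only on $q$, $L$ and $\epsilon$.
\end{lem}
\begin{proof}
Let $m=|\bm y|$. For $1\leq j\leq m$, $k\geq1$ and $a\in\mathbb Z_q\backslash\{y_j\}$, let $f_{j,k,a}$ be the fraction of the $M$ indices for which the $j$th gap has length at least $k$ and has $a$ as its $k$th symbol. Averaging \eqref{eq-S} over the indices and using typicality, we obtain
\begin{align}\label{eq-score}
\sum_{j,k,a}c_j\theta^{k-1}f_{j,k,a}=\tau n+O(n^{2/3}).
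\end{align}
Typicality also gives
\begin{align}\label{eq-mB}
m=(1-\tau)n+O(n^{2/3}),\qquad b(\bm y)=\frac{1-z}{z}\,\tau n+O(n^{2/3}).
\end{align}

Choose $L+1$ indices independently and uniformly. Let $N$ be the number of pairs $(j,k)$ such that the $j$th gaps of the chosen words all have a $k$th symbol and these symbols agree. Inserting these symbols into $\bm y$, in order, gives a common subsequence of length $m+N$. Moreover,
$$\mathbb E[N]=\sum_{j,k,a}f_{j,k,a}^{L+1}.$$
We claim that
\begin{align}\label{eq-N}
\mathbb E[N]\geq n\Gamma_L(z,\tau)-O(n^{2/3}).
\end{align}

\emph{Case 1}: $L=1$. Since $\alpha\leq1/(1-z)\leq1/\epsilon$, it follows from \eqref{eq-mB} that
$$\sum_{j,k,a}\big(c_j\theta^{k-1}\big)^2=\frac{(q-1)\big(m+(\alpha^2-1)b(\bm y)\big)}{1-\theta^2}
=\frac{(q-1)\big(Dn+O(n^{2/3})\big)}{1-\theta^2},$$
where $D\geq1-\tau\geq\epsilon$ is as in Lemma \ref{lem-theta}. By \eqref{eq-score}, the Cauchy--Schwarz inequality and Lemma \ref{lem-theta},
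$$\mathbb E[N]\geq\frac{(1-\theta^2)\big(\tau n+O(n^{2/3})\big)^2}{(q-1)\big(Dn+O(n^{2/3})\big)}
\geq\frac{\tau^2P(z,\tau)}{q-1}\,n-O(n^{2/3}).$$

\emph{Case 2}: $L\geq2$. Now $\theta=0$ and $c_j\leq1/(1-z)$, so \eqref{eq-score} gives $\sum_{j,a}f_{j,1,a}\geq(1-z)\tau n-O(n^{2/3})$. This sum has at most $(q-1)n$ terms. By H\"older's inequality,
$$\mathbb E[N]\geq\frac{\big(\sum_{j,a}f_{j,1,a}\big)^{L+1}}{((q-1)n)^L}\geq n\Gamma_L(z,\tau)-O(n^{2/3}).$$

This proves \eqref{eq-N}. Two of the chosen indices coincide with probability at most $\binom{L+1}{2}/M\leq L^2/M$, and always $m+N\leq n$. Hence some choice of distinct indices has $m+N\geq m+\mathbb E[N]-nL^2/M$. The lemma follows from \eqref{eq-mB} and \eqref{eq-N}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-family}]
We may assume that $I\neq\emptyset$. Write $E=E_{q,L}(\delta)$. By Lemma \ref{lem-E}, there is a $\delta'\in(0,\delta)$ with $E_{q,L}(\delta')\leq E+\eta/2$. Choose $0<\epsilon\leq\min\{\delta',1/2\}$ with $\log\lambda(1-\epsilon)\leq\eta/2$, and choose $M\geq L+1$ with $L^2/M\leq(\delta-\delta')/2$. We find $J$ in three steps.

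\textbf{Step 1}: We choose the parameters $(z,\tau)$. For a word $\bm x$, the function
$$\varphi_{\bm x}(z)=\tau_{\bm x}(z)-\Gamma_L\big(z,\tau_{\bm x}(z)\big)$$
is continuous on $[0,1-\epsilon]$ and vanishes at $0$, by Lemma \ref{lem-conc}. If it takes the value $\delta'$, let $z_{\bm x}$ be a point where it does. In that case $z_{\bm x}\geq\tau_{\bm x}(z_{\bm x})\geq\delta'$ and $F(z_{\bm x},\tau_{\bm x}(z_{\bm x}))\leq E_{q,L}(\delta')$. Otherwise $\varphi_{\bm x}<\delta'$ on the whole interval. We then let $z_{\bm x}=1-\epsilon$, so that $F(z_{\bm x},\tau_{\bm x}(z_{\bm x}))\leq\log\lambda(1-\epsilon)$. In both cases, the pair $(z,\tau)=(z_{\bm x},\tau_{\bm x}(z_{\bm x}))$ lies in $\Omega$ and satisfies
\begin{align}\label{eq-pair}
\epsilon\leq z\leq1-\epsilon,\qquad\tau-\Gamma_L(z,\tau)\leq\delta',\qquad F(z,\tau)\leq E+\eta/2.
\end{align}

Divide $[0,1)^2$ into $n^4$ squares of side $n^{-2}$. There is a set $I'\subseteq I$ with $|I'|\geq|I|/n^4$ whose pairs all lie in one square. Fix $(z,\tau)$ to be the pair of one member of $I'$. By 1) of Lemma \ref{lem-conc}, for every $i\in I'$,
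\begin{align}\label{eq-mean}
|n\tau_{\bm x^{(i)}}(z)-\tau n|\leq n(n\cdot n^{-2}+n^{-2})\leq2.
\end{align}

\textbf{Step 2}: We choose a common output. Apply Construction 1 with parameter $z$ to $\bm x^{(i)}$, $i\in I'$. By \eqref{eq-mean}, 2) of Lemma \ref{lem-conc} and Chebyshev's inequality, the output is typical with probability $1-O(n^{-1/3})\geq1/2$. Let $J(\bm y)$ be the set of $i\in I'$ such that $\bm y$ is typical for $\bm x^{(i)}$. Let $\mathcal Y$ be the set of words $\bm y$ with $1\leq|\bm y|\leq n$ and $\big|n-|\bm y|-\tau n\big|\leq n^{2/3}$. By 1) of Lemma \ref{lem-weight},
$$\sum_{\bm y\in\mathcal Y}w(\bm y)\,|J(\bm y)|\geq|I'|/2.$$
By 2) of Lemma \ref{lem-weight}, and since $z\geq\epsilon$ and $1\leq\lambda(z)\leq q$,
$$\sum_{\bm y\in\mathcal Y}w(\bm y)\leq\sum_{t:\,|t-\tau n|\leq n^{2/3}}qz^t\lambda(z)^{n-t}\leq q^{nF(z,\tau)+O(n^{2/3})}.$$
Hence, for some $\bm y\in\mathcal Y$, the set $J=J(\bm y)$ satisfies
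$$|J|\geq\frac{|I|}{2n^4}\,q^{-nF(z,\tau)-O(n^{2/3})}.$$
By \eqref{eq-pair}, this gives 1) for large $n$.

\textbf{Step 3}: Take any $M$ indices in $J$. By Lemma \ref{lem-johnson} and \eqref{eq-pair}, the words of some $L+1$ of them have a common subsequence of length at least
$$n\Big(1-\delta'-\frac{\delta-\delta'}{2}\Big)-O(n^{2/3}).$$
This is at least $(1-\delta)n$ for large $n$, which proves 2). None of the implied constants depends on the family.
\end{proof}

We can now state the main result.

\begin{thm}\label{thm-main}
For all $q\geq2$, $L\geq1$ and $0<\delta<1-1/q$,
$$R_{q,L}(\delta)\leq E_{q,L}(\delta)<1-H_q(\delta).$$
In particular, $R_q(\delta)\leq E_{q,1}(\delta)<1-H_q(\delta)$.
\end{thm}
\begin{proof}
Apply Theorem \ref{thm-family} to the codewords of a $(\lfloor\delta n\rfloor,L)$-list-decodable code $\mathcal C$. Property 2) forces $|J|<M$, so $|\mathcal C|<Mq^{n(E_{q,L}(\delta)+\eta)}$ by property 1). Letting $n\to\infty$ and then $\eta\to0$ proves the first inequality. The second follows from 2) of Lemma \ref{lem-E}.
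\end{proof}

\section{Consequences of the Bound}

In this section, we compare deletion codes with the three barriers from Section I, and then improve the bound near the zero-rate threshold.

A \emph{fractional packing} gives nonnegative weights to the words of length $n$ so that the supersequences of each word of length $n-t$ have total weight at most $1$. Let $\nu_q^*(n,t)$ be the largest total weight of a fractional packing. By linear programming duality, this is the best weighted sphere-packing bound for deletion balls \cite{KK13}. Let $A_q^{\rm H}(n,d)$ be the largest size of a code with minimum Hamming distance at least $d$.

\begin{cor}\label{cor-gap}
Fix $0<\delta<1-1/q$ and let $t=\lfloor\delta n\rfloor$.
\begin{itemize}
\item[1)] Both $\nu_q^*(n,t)$ and $A_q^{\rm H}(n,t+1)$ exceed $A_{q,1}(n,t)$ by a factor $q^{\Omega(n)}$.
\item[2)] If $R_{q,L}(\delta)\geq1-H_q(\delta)-\epsilon$, then $L\geq c'\log(1/\epsilon)$, where $c'>0$ depends only on $q$ and $\delta$.
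\end{itemize}
\end{cor}
\begin{proof}
Let $V=\sum_{i=0}^t\binom ni(q-1)^i\leq q^{nH_q(\delta)}$. By Lemma \ref{lem-super}, the constant weight $1/V$ is a fractional packing, so $\nu_q^*(n,t)\geq q^n/V$. The Gilbert--Varshamov bound gives $A_q^{\rm H}(n,t+1)\geq q^n/V$. Thus 1) follows from Theorem \ref{thm-main}. For 2), Theorem \ref{thm-main} and Lemma \ref{lem-E} give $c^L\leq\epsilon$.
\end{proof}

Every rate below $1-H_q(\delta)$ is achievable with some constant list size \cite{HSS18}. Hence, for each $0<\delta<1-1/q$, we have $R_{q,L}(\delta)>R_q(\delta)$ once $L$ is large enough. Part 2) is the analogue for deletions of Blinovsky's theorem \cite{Bli86} in the Hamming metric.

The next result is a Plotkin-type interpolation. It uses Theorem \ref{thm-family} on a prefix and a zero-rate theorem on the remaining suffix.

\begin{thm}\label{thm-line}
Suppose that $R_q(\delta^*)=0$ and $0<\delta_1<\delta<\delta^*<1$. Then
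$$R_q(\delta)\leq\frac{\delta^*-\delta}{\delta^*-\delta_1}\,E_{q,1}(\delta_1).$$
For $q=2$, this holds with $\delta^*=\sqrt2-1$.
\end{thm}
\begin{proof}
Let $\beta=(\delta^*-\delta)/(\delta^*-\delta_1)$, $n_1=\lceil\beta n\rceil$ and $n_2=n-n_1$. Then
\begin{align}\label{eq-split}
(1-\delta_1)n_1+(1-\delta^*)n_2\geq(1-\delta)n.
\end{align}
Let $\mathcal C\subseteq\mathbb Z_q^n$ correct $\lfloor\delta n\rfloor$ deletions. Apply Theorem \ref{thm-family}, with parameters $\delta_1$, $L=1$ and $\eta$, to the prefixes of length $n_1$, indexed by $\mathcal C$. We obtain a constant $M$ and a set $J\subseteq\mathcal C$ with $|J|\geq|\mathcal C|\,q^{-n_1(E_{q,1}(\delta_1)+\eta)}$.

Join two members of $J$ if their prefixes have a common subsequence of length at least $(1-\delta_1)n_1$. This graph has no independent set of size $M$. By \eqref{eq-split}, the suffixes of two adjacent codewords have no common subsequence of length at least $(1-\delta^*)n_2$. So the suffixes in a clique are distinct and form a $\lfloor\delta^*n_2\rfloor$-deletion correcting code. Every clique therefore has size $q^{o(n)}$, and $|J|\leq q^{o(n)}$ by Lemma \ref{lem-ramsey}. Letting $n\to\infty$ and then $\eta\to0$ proves the bound. The binary case follows from Lemma \ref{lem-hamai}.
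\end{proof}

\section{Conclusions}

We proved an explicit upper bound on the rate of deletion correcting codes that lies strictly below $1-H_q(\delta)$ for every alphabet and every $0<\delta<1-1/q$. Thus optimal deletion codes are exponentially smaller than optimal fractional packings, than optimal Hamming-metric codes of the same relative distance, and than optimal list-decodable codes with large constant lists.

A wide gap to the known lower bounds remains. For small $\delta$, our gain over $1-H_q(\delta)$ is only $O(\delta^2\log(1/\delta))$. The results of \cite{CK14} for a fixed number of deletions suggest that mixing insertions with deletions would gain a term linear in $\delta$, and we have not combined the two methods. It is also open whether the list size in Corollary \ref{cor-gap} must be of order $1/\epsilon$.

\appendices

\section{Proof of Lemma \ref{lem-conc}}

For $2\leq i\leq n$, let $U_i=1$ if rule ii) is applied to $x_i$, and $U_i=0$ otherwise. Let $K_i$ be the number of symbols deleted since the most recently kept one, just before $x_i$ is processed. Both $U_i$ and $K_i$ are functions of $\xi_2,\ldots,\xi_{i-1}$, and
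$$T=\sum_iU_i\xi_i,\qquad B=\sum_iU_i(1-\xi_i).$$

1) Since $T\leq\sum_i\xi_i$, we have $\tau_{\bm x}(z)\leq z$. The bits for the parameters $z$ and $z'$ can be coupled so that they all agree except with probability at most $n|z-z'|$. As $0\leq T/n\leq1$, the second inequality follows.

2) Let $X_i=U_i\xi_i$. If $\xi_l=0$, then $x_l$ is kept under either rule, so the most recently kept symbol after step $l$ is $x_l$, whatever happened earlier. For $i<j$, let $G$ be the event that $\xi_l=0$ for some $i<l<j$. Then $X_j\mathbf 1_G$ is a function of $\xi_{i+1},\ldots,\xi_j$ and is independent of $X_i$. Hence
$$\mathrm{Cov}(X_i,X_j)=\mathrm{Cov}(X_i,X_j\mathbf 1_{G^c})\leq\Pr(G^c)=z^{j-i-1}.$$
Summing over all pairs gives $\mathrm{Var}(T)\leq n+2n/(1-z)\leq3n/(1-z)$.

Next,
\begin{align}\label{eq-mart1}
B-\frac{1-z}{z}T=\frac1z\sum_iU_i(z-\xi_i).
\end{align}
To compute $S$, write $c_j=1+(c_j-1)$ in \eqref{eq-S}. A deleted symbol $x_i$ contributes $\theta^{K_i}$ to the first part. Each boundary corresponds to a step $i$ with $U_i=1$ and $\xi_i=0$. This step closes a gap of length $K_i$, which contributes
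$$(\alpha-1)\frac{1-\theta^{K_i}}{1-\theta}=\frac{z}{1-z}\big(1-\theta^{K_i}\big)$$
to the second part. Therefore,
\begin{align}\label{eq-mart2}
S-T=\sum_iU_i\big(1-\theta^{K_i}\big)\Big(\frac{z(1-\xi_i)}{1-z}-\xi_i\Big)
=\frac1{1-z}\sum_iU_i\big(1-\theta^{K_i}\big)(z-\xi_i).
\end{align}
In the last sums of \eqref{eq-mart1} and \eqref{eq-mart2}, the $i$th term has absolute value at most $1$ and has mean zero given $\xi_2,\ldots,\xi_{i-1}$. The terms are thus orthogonal, and each sum has second moment at most $n$. This proves the remaining two inequalities. \qed

\end{document}
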